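\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem2}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{Normal Forms of Wild Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In residue characteristic $p=2$, we determine the involutions of complete regular local rings that have an isolated fixed point. This extends Artin's normal form from surfaces to all dimensions, to mixed characteristic and to families, and it solves the local lifting problem for these involutions.
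\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $k$ be a perfect field of characteristic $p$ and let $A$ be a complete regular local ring of dimension $n\geq 1$ with residue field $k$. Consider an involution $\sigma$ of $A$ which is trivial on $k$ and whose fixed scheme is supported at the closed point. For $p\neq 2$ there is a regular system of parameters on which $\sigma$ acts by $-1$. For $p=2$ the involution is wild, and there are many possibilities. In 1975, Artin \cite{artin} found all of them for $A=k\ps{u_1,u_2}$ with $k$ algebraically closed. Lorenzini and Schr\"oer \cite{ls} isolated five axioms under which his normal form persists for automorphisms of order $p$ in any dimension. They called these actions moderately ramified and showed that the axioms hold automatically for $n=p=2$. To our knowledge, it has remained open what the wild involutions are for $n\geq 3$. Here we solve this problem, in equal and in mixed characteristic.

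Artin's argument uses that the ring of invariants $A^\sigma$ has degree $2$ over the subring generated by the norms $u_i\,\sigma(u_i)$, which makes it a Galois extension. In dimension $n$ this degree is $2^{n-1}$, and the argument is no longer available. Instead, we map $\operatorname{Spec}(A)$ by the functions $u_i,\sigma(u_i)$ into a formal affine space of dimension $2n$, on which the involution interchanges the coordinates in pairs. The main point is that the ideal of the image is always generated by \emph{invariant} power series. As one cannot average over the group, this needs an argument, which we take from the Koszul complex of the fixed scheme. A change of coordinates then brings the invariant equations into normal form. For products of elliptic curves, Schilson \cite{schilson} wrote down invariant equations inside a linear representation explicitly and used them to compute the ring of invariants.

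The normal form makes sense over any complete noetherian local ring $\Lambda$ of residue characteristic $2$. Given non-units $a_1,\ldots,a_n\in\Lambda\ps{x_1,\ldots,x_n}$, we set
\begin{align*}
A_\Lambda(a)&=\Lambda\ps{x_1,\ldots,x_n}[u_1,\ldots,u_n]\,/\,(u_i^2-a_iu_i+x_i\ |\ 1\leq i\leq n),\\
\sigma(x_i)&=x_i,\qquad \sigma(u_i)=a_i-u_i.
\end{align*}
As a ring, $A_\Lambda(a)$ is just $\Lambda\ps{u_1,\ldots,u_n}$. Writing $W$ for the ring of Witt vectors of $k$, we obtain:

\begin{theorem2}
Let $A$ be a complete regular local ring of dimension $n\geq1$ with perfect residue field $k$ of characteristic $2$. Let $\sigma$ be an involution of $A$ which is trivial on $k$ and whose fixed scheme has finite length $\ell$.
\begin{itemize}
\item[$(i)$] If $A$ has characteristic $2$, then $(A,\sigma)\cong A_k(a)$ for a system of parameters $a_1,\ldots,a_n$ of $k\ps{x_1,\ldots,x_n}$. In particular, $2^n$ divides $\ell$.
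\item[$(ii)$] If $A$ has characteristic $0$, then $(A,\sigma)\cong A_W(a)/(f)$ for suitable $a_1,\ldots,a_n$ and an invariant element $f$.
\item[$(iii)$] In case $(i)$, every deformation of $\sigma$ over $\Lambda$ is again of the form $A_\Lambda(\tilde a)$. The versal deformation ring is a power series ring over $W$ in $n\ell/2^n$ variables. In particular, $\sigma$ lifts to an involution of $W\ps{u_1,\ldots,u_n}$.
\end{itemize}
\end{theorem2}

Part $(i)$ says that for $p=2$ the normal form of Lorenzini and Schr\"oer requires nothing beyond an isolated fixed point; for $n=2$ it is Artin's theorem. For $n=1$, part $(iii)$ goes back to Sekiguchi, Oort and Suwa \cite{sos} and to Bertin and M\'ezard \cite{bm}. Artin also proposed to extend his result to automorphisms of odd prime order. We make no progress on that problem.

Section~1 contains the statement on equivariant modules on which everything else rests. In Section~2 we use it to find invariant equations and to prove the normal form over an arbitrary base $\Lambda$. Section~3 specializes to regular rings, allows fixed schemes that are complete intersections of positive dimension, and describes the rings of invariants. Deformations are treated in Section~4. In Section~5 we realize every involution from $(i)$ on a smooth projective variety, and we end with some questions.

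\section{Equivariant modules}

Throughout this section, $(A,\m)$ is a complete noetherian local ring of residue characteristic $2$ with an automorphism $\sigma$ satisfying $\sigma^2=\mathrm{id}$. We write $\Tr(f)=f+\sigma(f)$ and $\N(f)=f\sigma(f)$. Fix $u_1,\ldots,u_n\in\m$ and put
\[
\delta_i=u_i-\sigma(u_i),\qquad I=(\delta_1,\ldots,\delta_n),\qquad u_S=\prod_{i\in S}u_i\quad\text{for } S\subset\{1,\ldots,n\}.
\]
An equivariant module is a finitely generated $A$-module $M$ with an additive involution $\sigma$ such that $\sigma(fm)=\sigma(f)\sigma(m)$. We call it \emph{transversal} if $\delta_1,\ldots,\delta_n$ is an $M$-regular sequence and $\sigma$ acts trivially on $M/IM$. We will see that such a module is generated by its invariants.

The first half of the following lemma is the usual proof of Cartier descent (cf.\ \cite{katz}, Theorem~5.1) in characteristic $2$.

\begin{lemma}\label{koszul}
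Let $E$ be an $\mathbb{F}_2$-vector space with commuting endomorphisms $u_1,\ldots,u_n$. Let $D$ be an $\mathbb{F}_2[\xi_1,\ldots,\xi_n]$-linear endomorphism of $E[\xi_1,\ldots,\xi_n]$, homogeneous of degree $1$, such that
\[
D^2=0,\qquad D(u_im)=u_iD(m)+\xi_im .
\]
Put $E_0=E\cap\ker(D)$. Then every element of $E$ can be written uniquely as $\sum_Su_Sm_S$ with $m_S\in E_0$, and the complex $(E[\xi_1,\ldots,\xi_n],D)$ is exact in positive degrees.
\end{lemma}

\begin{proof}
Write $D=\sum_i\xi_i\partial_i$ with endomorphisms $\partial_i$ of $E$. The assumptions say that the $\partial_i$ commute with each other, that $\partial_i^2=0$, that $\partial_i$ commutes with $u_j$ for $j\neq i$, and that $\partial_iu_i+u_i\partial_i=1$. The formula $m=\partial_1(u_1m)+u_1\partial_1(m)$ writes $m\in E$ as $m_0+u_1m_1$ with $m_0,m_1\in\ker(\partial_1)$. This expression is unique, because necessarily $m_1=\partial_1(m)$. Since $\ker(\partial_1)$ is stable under $u_j$ and $\partial_j$ for $j\geq 2$, the first assertion follows by induction on $n$.

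For $m\in E_0$ we have $D(u_Sm)=\sum_{i\in S}\xi_i\,u_{S\smallsetminus\{i\}}m$. So the complex is the tensor product of $E_0$ with the Koszul complex of $\xi_1,\ldots,\xi_n$ over $\mathbb{F}_2[\xi_1,\ldots,\xi_n]$. The total homology of the latter is spanned by the class of $1$, which has degree $0$ in the $\xi_i$.
\end{proof}

\begin{prop}\label{descent}
Let $M$ be a transversal module, let $E=M/(2M+IM)$, and let $E_0\subset E$ be the image of $M^\sigma$.
\begin{itemize}
\item[$(i)$] Every element of $E$ can be written uniquely as $\sum_Su_Sm_S$ with $m_S\in E_0$. In particular, $M^\sigma$ generates $M$ as an $A$-module.
\item[$(ii)$] The kernel of $M^\sigma\rightarrow E_0$ is $\Tr(M)$.
\end{itemize}
\end{prop}

\begin{proof}
For $j\in\mathbb{Z}$ consider the additive endomorphism $d_j=1-(-1)^j\sigma$ of $M$, which depends only on the parity of $j$. We have $d_{j+1}d_j=0$ and $d_j+d_{j+1}=2$. From $\sigma(\delta_i)=-\delta_i$ and $\sigma(u_i)=u_i-\delta_i$ one gets
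\begin{equation}\label{rules}
d_{j+1}(\delta_im)=\delta_i\,d_j(m),\qquad d_j(u_im)=u_i\,d_j(m)+(-1)^j\delta_i\,\sigma(m).
\end{equation}
Put $M_j=I^jM$. By assumption $d_0(M)\subset M_1$, so the first rule gives
\begin{equation}\label{filt}
d_j(m)\equiv 0,\qquad d_{j+1}(m)\equiv 2m\pmod{M_{j+1}}\qquad\text{for } m\in M_j .
\end{equation}
As the sequence $\delta_1,\ldots,\delta_n$ is $M$-regular, the graded module with pieces $\mathrm{gr}^j=M_j/M_{j+1}$ is $(M/IM)[\xi_1,\ldots,\xi_n]$, where $\xi_i$ acts as $\delta_i$ (\cite{matsumura}, Theorem~16.2). Let $E'\subset M/IM$ be the kernel of multiplication by $2$. Then
\[
\bigoplus_j\mathrm{gr}^j/2\,\mathrm{gr}^j=E[\xi_1,\ldots,\xi_n],\qquad \bigoplus_j\mathrm{gr}^j[2]=E'[\xi_1,\ldots,\xi_n].
\]

We define a differential on each of these modules. By \eqref{filt}, the map $d_j=d_{j+2}$ sends $M_j$ into $M_{j+1}$ and $M_{j+1}$ into $2M_{j+1}+M_{j+2}$. Hence it induces
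\[
D\colon \mathrm{gr}^j/2\,\mathrm{gr}^j\longrightarrow \mathrm{gr}^{j+1}/2\,\mathrm{gr}^{j+1}.
\]
If $m\in M_j$ and $2m\in M_{j+1}$, then $d_{j+1}(m)\in M_{j+1}$ and $2d_{j+1}(m)=d_{j+1}(2m)\in M_{j+2}$. Since also $d_{j+1}(M_{j+1})\subset M_{j+2}$, the map $d_{j+1}$ induces
\[
D'\colon \mathrm{gr}^j[2]\longrightarrow \mathrm{gr}^{j+1}[2].
\]
Both $D$ and $D'$ have square zero. The involution acts on $\mathrm{gr}^j$ by $(-1)^j$, and signs play no role in groups killed by $2$. Thus \eqref{rules} shows that Lemma~\ref{koszul} applies to $D$ and to $D'$. We claim:
\begin{equation}\label{claim}
\text{If $j\geq1$, $m\in M_j$ and $d_e(m)=0$, then $m\in d_{e+1}(M_{j-1})$.}
\end{equation}
Suppose first that $e\equiv j$ modulo $2$. The class of $m$ is killed by $D$, so it lies in the image of $D$. This means $m\equiv d_{j-1}(h)+2m'$ modulo $M_{j+1}$ with $h\in M_{j-1}$ and $m'\in M_j$, and \eqref{filt} gives $m\equiv d_{e+1}(h+m')$. Suppose next that $e\equiv j+1$. Then $2m\in M_{j+1}$ by \eqref{filt}, and the class of $m$ in $\mathrm{gr}^j[2]$ is killed by $D'$. So it lies in the image of $D'$, that is, $m\equiv d_j(h)=d_{e+1}(h)$ modulo $M_{j+1}$ with $h\in M_{j-1}$. In both cases, subtracting an element of $d_{e+1}(M_{j-1})$ from $m$ leaves an element of $M_{j+1}$ which is again killed by $d_e$. We repeat this step. The corrections form a convergent series because $M$ is $I$-adically complete, and \eqref{claim} follows.

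To prove $(i)$, it suffices by Lemma~\ref{koszul} and Nakayama's lemma to identify the image of $M^\sigma$ with $E\cap\ker(D)$. Classes of invariants are clearly killed by $D$. Conversely, suppose that the class of $m\in M$ is killed by $D$, so $d_0(m)\equiv 2m'$ modulo $M_2$ for some $m'\in M_1$. By \eqref{filt} we have $d_0(m-m')\in M_2$. This element is killed by $d_1$, so by \eqref{claim} it equals $d_0(h)$ with $h\in M_1$. Then $m-m'-h$ is invariant and has the same class in $E$ as $m$.

For $(ii)$, note that $\Tr(m)=d_1(m)\equiv 2m$ modulo $M_1$, so traces map to zero in $E$. If an invariant $m$ is congruent to $2m'$ modulo $M_1$, then $m-\Tr(m')$ lies in $M_1$ and is killed by $d_0$. It is therefore a trace by \eqref{claim}.
\end{proof}

\section{Invariant equations}

Let $(\Lambda,\m_\Lambda)$ be a complete noetherian local ring with residue field $k$ of characteristic $2$. We consider the ring
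\[
B=\Lambda\ps{U_1,V_1,\ldots,U_n,V_n}
\]
with the $\Lambda$-linear involution $\sigma$ that interchanges $U_i$ and $V_i$, and the $\sigma$-stable ideal $\bb=(U_1,V_1,\ldots,U_n,V_n)$. For a tuple $U=(U_1,\ldots,U_n)$ we abbreviate the tuple of its norms by $\N(U)$, and we write $\Lambda\ps{x}$ for $\Lambda\ps{x_1,\ldots,x_n}$. The involution permutes the monomials of $B$ and fixes exactly the monomials in the $U_iV_i$. Hence every invariant $F\in\bb^j$, $j\geq 0$, has the form
\begin{equation}\label{invB}
F=\rho(\N(U))+\Tr(H)\qquad\text{with } \rho\in(x_1,\ldots,x_n)^{\lceil j/2\rceil}\subset\Lambda\ps{x},\quad H\in\bb^j .
\end{equation}

The rings from the introduction are quotients of $B$. Indeed, $B$ arises from the power series ring in $\Tr(U_i)$ and $\N(U_i)$ by adjoining the $U_i$, subject to the relations $U_i^2-\Tr(U_i)U_i+\N(U_i)=0$. So for non-units $a_i\in\Lambda\ps{x}$ we have
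\begin{equation}\label{standard}
A_\Lambda(a)=B/(F_1,\ldots,F_n),\qquad F_i=\Tr(U_i)-a_i(\N(U)).
\end{equation}
Since $F_i\equiv U_i+V_i$ modulo $\m_\Lambda B+\bb^2$, the elements $U_i,F_i$ form a system of coordinates of $B$ over $\Lambda$. This shows $A_\Lambda(a)=\Lambda\ps{u_1,\ldots,u_n}$.

Adding traces of higher order to the equations \eqref{standard} gives nothing new:

\begin{lemma}\label{coord}
Let $F_i=\Tr(U_i)-a_i(\N(U))-\Tr(H_i)$ for $1\leq i\leq n$, with non-units $a_i\in\Lambda\ps{x}$ and $H_i\in\bb^2$. Then there are elements $U_i'\in U_i+\bb^2$ and non-units $a_i'\in\Lambda\ps{x}$ such that $F_i=\Tr(U_i')-a_i'(\N(U'))$ for all $i$.
\end{lemma}

\begin{proof}
Assume that all $H_i$ lie in $\bb^j$, where $j\geq 2$, and put $U_i'=U_i-H_i$. The elements $U_i',\sigma(U_i')$ are again coordinates of $B$ which generate $\bb$, and
\[
F_i=\Tr(U_i')-a_i(\N(U)).
\]
We have $\N(U_i)\equiv\N(U_i')$ modulo $\bb^{j+1}$, so $a_i(\N(U))-a_i(\N(U'))$ is an invariant element of $\bb^{j+1}$. By \eqref{invB}, applied in the new coordinates, it equals $\rho_i(\N(U'))+\Tr(H_i')$ with $H_i'\in\bb^{j+1}$ and $\rho_i\in(x_1,\ldots,x_n)^{\lceil (j+1)/2\rceil}$. Thus
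\[
F_i=\Tr(U_i')-(a_i+\rho_i)(\N(U'))-\Tr(H_i'),
\]
which is the original situation with $j+1$ in place of $j$. When we iterate, the coordinates converge $\bb$-adically, the series $a_i$ converge $(x_1,\ldots,x_n)$-adically without changing their constant terms, and the $H_i$ tend to zero. The limits have the required property.
\end{proof}

Now let $A$ be a non-zero quotient of $\Lambda\ps{U_1,\ldots,U_n}$, let $u_i\in A$ be the image of $U_i$, and let $\sigma$ be a $\Lambda$-linear involution of $A$. The substitution $U_i\mapsto u_i$, $V_i\mapsto\sigma(u_i)$ defines an equivariant surjection $B\rightarrow A$, whose kernel we denote by $K$.

\begin{prop}\label{kernel}
If the elements $u_i-\sigma(u_i)$ form a regular sequence in $A$, then the ideal $K$ is generated by invariants.
\end{prop}

\begin{proof}
The sequence $\delta_i=U_i-V_i$ is regular on $B$ and on $A=B/K$. In the long exact sequence of Koszul homology for $0\rightarrow K\rightarrow B\rightarrow A\rightarrow 0$, the higher homology of $B$ and $A$ therefore vanishes. So the same is true for $K$, and the map $K/IK\rightarrow B/IB$ is injective, where $I=(\delta_1,\ldots,\delta_n)$. The vanishing means that the sequence is $K$-regular (\cite{matsumura}, Theorem~16.5). The injectivity shows that $\sigma$ acts trivially on $K/IK$, as it does on $B/IB$. Hence $K$ is a transversal $B$-module, and Proposition~\ref{descent} applies.
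\end{proof}

\begin{theorem}\label{normalform}
Assume that the elements $u_i-\sigma(u_i)$ form a regular sequence in $A$. Then there are non-units $a_1,\ldots,a_n\in\Lambda\ps{x}$ and an equivariant surjection of $\Lambda$-algebras $A_\Lambda(a)\rightarrow A$ whose kernel is generated by invariants. If $A=\Lambda\ps{U_1,\ldots,U_n}$, this map is an isomorphism.
\end{theorem}

\begin{proof}
Let $\pi\colon B\rightarrow k[V_1,\ldots,V_n]/(V_1,\ldots,V_n)^2$ be the surjection that kills $\m_\Lambda$ and the $U_i$. Choose $\varphi_i\in\Lambda\ps{U_1,\ldots,U_n}$ with image $\sigma(u_i)$ in $A$. It is a non-unit, so the element $V_i-\varphi_i\in K$ is sent to $V_i$. Thus $\pi(K)=(V_1,\ldots,V_n)$.

By \eqref{invB}, an invariant $F\in K$ can be written as
\[
F=\rho(\N(U))+\sum_{j=1}^nc_j\Tr(U_j)+\Tr(H),\qquad c_j\in\Lambda,\quad H\in\bb^2.
\]
Here $\rho$ is a non-unit because $F$ is one, and so $\pi(F)=\sum_j\bar c_jV_j$ with the residue classes $\bar c_j\in k$. By Proposition~\ref{kernel}, the vectors $(\bar c_1,\ldots,\bar c_n)$ that occur span $k^n$. Pick $n$ invariants in $K$ whose coefficients $c_j$ form an invertible matrix over $\Lambda$. Multiplying by the inverse matrix, we obtain elements
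\[
F_i=\Tr(U_i)-a_i(\N(U))-\Tr(H_i)\in K
\]
as in Lemma~\ref{coord}. After the change of coordinates from that lemma, \eqref{standard} identifies $B/(F_1,\ldots,F_n)$ with $A_\Lambda(a')$. The kernel of the surjection $A_\Lambda(a')\rightarrow A$ is the image of $K$, which is generated by invariants. The last assertion holds because a surjective endomorphism of a noetherian ring is bijective.
\end{proof}

\section{Regular local rings}

From now on $k$ is a perfect field of characteristic $2$, and $R=k\ps{x_1,\ldots,x_n}$. The fixed scheme of an involution $\sigma$ of a ring $A$ is defined by the ideal generated by all $f-\sigma(f)$, which we call the \emph{fixed ideal}. If $A$ is a quotient of $\Lambda\ps{U_1,\ldots,U_n}$ and $\sigma$ is $\Lambda$-linear, then the fixed ideal is the ideal $I$ generated by the $u_i-\sigma(u_i)$. For $A_\Lambda(a)$ these generators are $2u_i-a_i$.

Parts $(i)$ and $(ii)$ of the main theorem are now immediate.

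\begin{cor}\label{regular}
Let $A$ be a complete regular local ring of dimension $n\geq1$ with residue field $k$, and let $\sigma$ be an involution which is trivial on $k$ and whose fixed scheme has finite length $\ell$.
\begin{itemize}
\item[$(i)$] If $A$ has characteristic $2$, then $(A,\sigma)\cong A_k(a)$ for a system of parameters $a_1,\ldots,a_n$ of $R$, and $\ell=2^n\dim_kR/(a_1,\ldots,a_n)$.
\item[$(ii)$] If $A$ has characteristic $0$, then $(A,\sigma)\cong A_W(a)/(f)$ with $\sigma(f)=f$.
\end{itemize}
\end{cor}

\begin{proof}
Put $\Lambda=k$ in the first case and $\Lambda=W$ in the second. Since $k$ is perfect, there is exactly one homomorphism $\Lambda\rightarrow A$ inducing the identity on $k$, so $\sigma$ is $\Lambda$-linear. A regular system of parameters $u_1,\ldots,u_n$ presents $A$ as a quotient of $\Lambda\ps{U_1,\ldots,U_n}$. The $n$ elements $u_i-\sigma(u_i)$ generate an ideal of finite colength in a Cohen--Macaulay ring of dimension $n$. Hence they form a regular sequence, and Theorem~\ref{normalform} applies.

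In case $(i)$ we get $A\cong A_k(a)$. This ring is free of rank $2^n$ over $R$ and its fixed ideal is generated by the $a_i$, which gives the remaining claims. In case $(ii)$ the kernel of $A_W(a)\rightarrow A$ is a prime of height one in a regular local ring, so it is principal. It is generated by invariants, and by Nakayama's lemma one of them suffices.
\end{proof}

Conversely, every system of parameters of $R$ gives an involution as in $(i)$. In $(ii)$ the only conditions are that the quotient by $f$ is regular of characteristic $0$, and that $f$ and the $2u_i-a_i$ form a system of parameters of $A_W(a)$.

The fixed point does not have to be isolated:

\begin{cor}\label{ci}
Let $\sigma$ be a $k$-linear involution of a power series ring $A$ in $m$ variables over $k$, whose fixed ideal $I$ is generated by a regular sequence of length $n\geq 1$. Then $(A,\sigma)\cong A_\Lambda(a)$ with $\Lambda=k\ps{t_1,\ldots,t_{m-n}}$. In particular, $\sigma$ is a product of $n$ commuting involutions with principal fixed ideals, and it lifts to a power series ring over $W$.
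\end{cor}

\begin{proof}
The map $f\mapsto f-\sigma(f)$ induces a $k$-linear surjection $\m/\m^2\rightarrow I/\m I$. Choose $u_1,\ldots,u_n\in\m$ that map to a basis of $I/\m I$. They are linearly independent modulo $\m^2$. The elements $\delta_i=u_i-\sigma(u_i)$ form a minimal generating set of $I$, hence a regular sequence, so $A$ is a transversal module over itself. By Proposition~\ref{descent} we have $A=I+\sum_Su_SA^\sigma$. In characteristic $2$ the $\delta_i$ are invariant, so $\m$ is generated by the $u_i$ together with invariants. We can thus extend the $u_i$ to a regular system of parameters by invariants $t_1,\ldots,t_{m-n}$, and Theorem~\ref{normalform} yields the isomorphism.

The $i$-th of the commuting involutions sends $u_i$ to $a_i-u_i$ and fixes $\Lambda\ps{x}$ and the other $u_j$. A lifting is obtained by lifting the coefficients of the $a_i$ to $W$.
\end{proof}

Some assumption on the fixed scheme is necessary.

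\begin{example}
On $k\ps{u,w}$ consider the involution $u\mapsto u/(1+u)$, $w\mapsto w(1+u)$. Its fixed ideal $(u^2,uw)$ is not principal, which rules out the normal form over $\Lambda=k\ps{t}$. In $A_k(a_1,a_2)$ we have $x_i\equiv u_i^2$ modulo $\m^3$, so the image of the fixed ideal $(a_1,a_2)$ in $\m^2/\m^3$ consists of squares. As $uw$ is not a square, the normal form over $\Lambda=k$ is impossible as well.
\end{example}

We turn to the ring of invariants. For the linear involution of a polynomial ring, generation by norms and traces is a theorem of Richman \cite{richman}. Schilson (\cite{schilson}, Propositions~2.2 and 3.3) transferred it to products of elliptic curves. It holds in the whole generality of Theorem~\ref{normalform}, and hence for all involutions in Corollaries~\ref{regular} and \ref{ci}.

\begin{prop}\label{invariants}
Let $A$ be a quotient of $A_\Lambda(a)$ by a $\sigma$-stable ideal, and assume that the $u_i-\sigma(u_i)$ form a regular sequence in $A$. Then $A^\sigma$ is generated as a $\Lambda\ps{x}$-module by $1$ and the traces $\Tr(u_S)$. In particular, $A_\Lambda(a)^\sigma\rightarrow A^\sigma$ is surjective.
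\end{prop}

\begin{proof}
Apply Proposition~\ref{descent} to $M=A$. An invariant $g$ can be written as $\sum_Su_Sr_S$ with $r_S\in\Lambda\ps{x}$. The classes of $g$ and of the $r_S$ lie in $E_0$, so by uniqueness $g$ and $r_\emptyset$ have the same class. Hence $g-r_\emptyset$ lies in $\Tr(A)$, and this module is generated by the $\Tr(u_S)$.
\end{proof}

\begin{example}
Let $n=2$ and $z=\Tr(u_1u_2)$. Together with $z'=\Tr(u_1\sigma(u_2))$ it satisfies $z+z'=a_1a_2$ and $zz'=a_1^2x_2+a_2^2x_1-4x_1x_2$. So $z$ is a root of
\[
P=z^2-a_1a_2z+a_1^2x_2+a_2^2x_1-4x_1x_2 .
\]
In case $(i)$ of Corollary~\ref{regular} we get $A^\sigma=k\ps{x_1,x_2,z}/(P)$, which is Artin's equation \cite{artin}. In case $(ii)$, an element $fg$ of the domain $A_W(a)$ is invariant only if $g$ is. Therefore the quotient singularities in mixed characteristic are
\[
A^\sigma=W\ps{x_1,x_2,z}/(P,f).
\]
\end{example}

\section{Deformations}

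In this section $\sigma$ is a $k$-linear involution of $A=k\ps{u_1,\ldots,u_n}$ whose fixed ideal $I$ has finite colength $\ell$, and $G=\langle\sigma\rangle$. Let $\Lambda$ be a complete noetherian local $W$-algebra with residue field $k$. A deformation of $\sigma$ over $\Lambda$ is a $\Lambda$-linear involution of $\Lambda\ps{u_1,\ldots,u_n}$ that reduces to $\sigma$. For artinian $\Lambda$, let $\Def(\Lambda)$ be the set of deformations, up to conjugation by $\Lambda$-automorphisms that reduce to the identity.

The formal properties of this functor are the same as in dimension one (cf.\ \cite{bm}, Section~2). Its tangent space is $H^1(G,\Theta)$, where $\Theta=\operatorname{Der}_k(A)$. Involutions can be glued over fiber products of rings, and automorphisms lift along surjections. So Schlessinger's conditions (H1) and (H2) hold, and $\Def$ has a hull, the versal deformation ring, once its tangent space is known to be finite-dimensional (\cite{schlessinger}, Theorem~2.11).

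\begin{lemma}\label{tangent}
We have $\dim_kH^1(G,\Theta)=n\ell/2^n$.
\end{lemma}

\begin{proof}
By Corollary~\ref{regular} we may assume $A=A_k(a)$, so $\sigma(u_i)=u_i+a_i$ and $I=(a_1,\ldots,a_n)$. The module of differentials $\Omega$ is free on the $du_i$. From $x_j=u_j^2+a_ju_j$ we get $dx_j=a_j\,du_j+u_j\,da_j$, and hence
\[
da_i\equiv\sum_j\frac{\partial a_i}{\partial x_j}\,u_j\,da_j\pmod{I\Omega}.
\]
Nakayama's lemma gives $da_i\in I\Omega$. Thus $\sigma$ acts trivially on $\Omega/I\Omega$ and on its dual $\Theta/I\Theta$. As $\Theta$ is free, it is a transversal module. In characteristic $2$ we have $H^1(G,\Theta)=\Theta^\sigma/\Tr(\Theta)$. Proposition~\ref{descent} identifies this with a subspace $E_0$ of $E=\Theta/I\Theta$ satisfying $2^n\dim_kE_0=\dim_kE=n\ell$.
\end{proof}

The group $H^2(G,\Theta)$, which contains the obstructions, is isomorphic to $H^1(G,\Theta)$ and thus never zero. Nevertheless all obstructions vanish, which is part $(iii)$ of the main theorem:

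\begin{prop}\label{versal}
Every deformation of $\sigma$ over $\Lambda$ is isomorphic to some $A_\Lambda(\tilde a)$. The versal deformation ring is a power series ring over $W$ in $n\ell/2^n$ variables.
\end{prop}

\begin{proof}
Let $\tilde\sigma$ be a deformation over $\Lambda$. The elements $u_i-\tilde\sigma(u_i)$ reduce to a regular sequence in $A$, and $\Lambda\ps{u_1,\ldots,u_n}$ is flat over $\Lambda$. So they form a regular sequence themselves (\cite{matsumura}, Corollary to Theorem~22.5). By Theorem~\ref{normalform} there are coordinates $\tilde u_1,\ldots,\tilde u_n$ of $\Lambda\ps{u_1,\ldots,u_n}$ in which $\tilde\sigma$ is the involution of $A_\Lambda(\tilde a)$.

Let $\Lambda'\rightarrow\Lambda$ be a surjection of artinian local $W$-algebras. Lift the $\tilde u_i$ to coordinates of $\Lambda'\ps{u_1,\ldots,u_n}$ and the $\tilde a_i$ to series $\tilde a_i'\in\Lambda'\ps{x}$. The involution of $A_{\Lambda'}(\tilde a')$, read in the lifted coordinates, reduces to $\tilde\sigma$. Hence $\Def(\Lambda')\rightarrow\Def(\Lambda)$ is surjective, and the hull is formally smooth over $W$. The number of variables is given by Lemma~\ref{tangent}.
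\end{proof}

\section{Projective models}

Finally we show that the involutions $A_k(a)$ come from geometry. Fix a system of parameters $a_1,\ldots,a_n$ of $R$, and let $\n\subset R$ be the maximal ideal. The first step is to replace the $a_i$ by polynomials.

\begin{prop}\label{determined}
There is an integer $e\geq2$ such that $A_k(a')\cong A_k(a)$ equivariantly whenever $a_i'\equiv a_i$ modulo $\n^e$ for all $i$.
\end{prop}

\begin{proof}
Let $A=A_k(a)$. The ring $A^\sigma$ is finite over $R$, hence complete noetherian local, and the groups $T_j=\Tr(\m^j)$ are ideals in it. We first find a constant $c\geq1$ with
\begin{equation}\label{rees}
A^\sigma\cap\m^{j+c}\subset T_j\qquad\text{for all } j\geq0.
\end{equation}
Choose $s$ with $\n^s\subset(a_1,\ldots,a_n)$. Since $a_i=\Tr(u_i)$, we have $\n^sA^\sigma\subset\Tr(A)$. By the Artin--Rees lemma there is an $r$ such that for all $t\geq 0$
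\[
A^\sigma\cap\n^{t+r+s}A\subset\n^{t+s}A^\sigma\subset\Tr(\n^tA)\subset T_{2t}.
\]
On the other hand, $x_i\equiv u_i^2$ modulo $\m^3$, and every monomial of degree $n+1$ in the $u_i$ is divisible by some $u_i^2$. Nakayama's lemma gives $\m^{n+1}=\n\,\m^{n-1}$, so $\m^{2t+n-1}\subset\n^tA$ for all $t$. Hence \eqref{rees} holds with $c=2r+2s+n$.

Put $e=c+1$ and let $a_i'\equiv a_i$ modulo $\n^e$. Suppose that $w_1,\ldots,w_n$ is a regular system of parameters of $A$ with
\[
\Tr(w_i)-a_i'(\N(w))=\Tr(h_i),\qquad h_i\in\m^j,\quad j\geq c+1 .
\]
By \eqref{rees}, this is the case for $w=u$ and $j=c+1$. The parameters $w_i'=w_i-h_i$ satisfy $\Tr(w_i')=a_i'(\N(w))$ and
\[
\N(w_i')-\N(w_i)=\N(h_i)-\Tr(w_i\,\sigma(h_i))\in T_{j+1},
\]
where we applied \eqref{rees} to $\N(h_i)\in\m^{2j}$. It follows that $\Tr(w_i')-a_i'(\N(w'))\in T_{j+1}$, so we can repeat the step with $j+1$. In the limit we obtain a regular system of parameters with $\Tr(w_i)=a_i'(\N(w))$. By \eqref{standard} it defines an equivariant homomorphism $A_k(a')\rightarrow A$, which maps coordinates to coordinates and is therefore bijective.
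\end{proof}

\begin{cor}\label{projective}
Let $k$ be algebraically closed and let $\sigma$ be a $k$-linear involution of $A=k\ps{u_1,\ldots,u_n}$ with an isolated fixed point. Then there is a smooth projective variety $X$ with an involution such that $(A,\sigma)$ is the completed local ring at one of the fixed points, and all other fixed points are isolated of length $2^n$. Moreover, $X$ lifts to $W$ together with its involution.
\end{cor}

\begin{proof}
Write $A=A_k(a)$, take $e$ from Proposition~\ref{determined}, and fix $d>e$. Regard $x_1,\ldots,x_n$ as affine coordinates on $\mathbb{P}^n_k$ with origin $o$. Let $T$ be the affine space of all tuples of forms $\alpha_1,\ldots,\alpha_n$ of degree $d$ and $\beta_1,\ldots,\beta_n$ of degree $2d$ with
\[
\alpha_i\equiv a_i,\qquad\beta_i\equiv x_i\pmod{\n^e}
\]
at $o$. For such a tuple, the equations $u_i^2-\alpha_iu_i+\beta_i=0$ define a closed subscheme $X$ of the total space of $\mathcal{O}(d)^{\oplus n}$. It is finite and flat over $\mathbb{P}^n_k$ and carries the involution $u_i\mapsto\alpha_i-u_i$. There is only one point over $o$, so $X$ is connected. The $\beta_i$ are coordinates of $R$, and $\alpha_i=a_i'(\beta)$ with $a_i'\equiv a_i$ modulo $\n^e$. Thus the completed local ring at this point is $A_k(a')\cong A$.

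Let $y\neq o$ be a closed point of $\mathbb{P}^n_k$, and choose a linear form $l$ that vanishes at $o$ but not at $y$. As we may add arbitrary multiples of $l^e$, the $1$-jets of the $\alpha_i$ and $\beta_i$ at $y$ define a surjective affine-linear map from $T$ to the space of all such jets. Let $S$ be the set of indices with $\alpha_i(y)=0$. By the Jacobian criterion, $X$ is singular at a point over $y$ only if the covectors
\[
\sqrt{\beta_i(y)}\;d\alpha_i+d\beta_i,\qquad i\in S,
\]
are linearly dependent at $y$. For each non-empty $S$, the vanishing and the dependence together define a locus of codimension $|S|+(n-|S|+1)=n+1$ in $T$. The locus where all $\alpha_i$ vanish at $y$ with dependent differentials has codimension $n+1$, too. Since $y$ varies in dimension $n$, a general point of $T$ avoids all these loci. Then $X$ is smooth, and the scheme $\alpha_1=\ldots=\alpha_n=0$ in $\mathbb{P}^n_k$ consists of reduced points outside $o$. Its preimage is the fixed scheme, which therefore has length $2^n$ at each of the other fixed points. Lifting the coefficients of the $\alpha_i$ and $\beta_i$ gives the lifting to $W$.
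\end{proof}

\section{Open questions}

The proof of Proposition~\ref{descent} uses both the regular sequence and the fact that the group has order $2$. We close with three problems that it does not reach.

\medskip

\noindent
\emph{Arbitrary fixed schemes}. Corollary~\ref{ci} lifts an involution to $W$ by means of its normal form. The example following that corollary has no normal form, but its formulas lift all the same, namely to $1+u\mapsto(1+u)^{-1}$ and $w\mapsto w(1+u)$.
\begin{question}
For $n\geq3$, does every $k$-linear involution of $k\ps{u_1,\ldots,u_n}$ lift to $W\ps{u_1,\ldots,u_n}$?
\end{question}

\medskip

\noindent
\emph{A single fixed point}. The variety in Corollary~\ref{projective} has many fixed points besides the prescribed one. For $n=1$ they can be avoided by taking an Artin--Schreier cover of the affine line.
\begin{question}
For $n\geq 3$, can one choose $X$ in Corollary~\ref{projective} with exactly one fixed point?
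\end{question}

\medskip

\noindent
\emph{Odd primes}. For $p>2$ the moderately ramified actions do not exhaust the automorphisms of order $p$ with an isolated fixed point. In dimension two their rings of invariants are hypersurfaces, whereas in general these rings need not be Gorenstein \cite{ls}. Peskin \cite{peskin} found explicit equations for a further class of actions with $p=3$.
\begin{question}
Is there a normal form for all automorphisms of order $3$ of $k\ps{u_1,u_2}$ in characteristic $3$ with an isolated fixed point?
\end{question}

\end{document}
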